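# Korchagin's third conjecture fails for real pseudoholomorphic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korchagin conjectured that an M-curve of degree nine with three nests has at least two nests with an odd number of inner ovals. Fiedler-Le Touzé proved this for curves without a jump and left the case with a jump open. We settle that case in the negative for real pseudoholomorphic curves, by realizing 66 of the 161 real schemes with exactly one odd nest. They include all such schemes with β ≡ 2 (mod 4) and β ≥ 6, where β is the number of empty exterior ovals. The conjecture for algebraic curves remains open.

## 1. Known results and the new theorem

An M-curve of degree nine with three nests has real scheme

$$\langle \mathcal J\sqcup 1\langle\alpha_1\rangle\sqcup 1\langle\alpha_2\rangle\sqcup 1\langle\alpha_3\rangle\sqcup\beta\rangle,\qquad \alpha_i\ge1,\quad \alpha_1+\alpha_2+\alpha_3+\beta=25 .$$

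We abbreviate this scheme to $(\alpha_1,\alpha_2,\alpha_3)$. Korchagin [K] conjectured that at least two of the $\alpha_i$ are odd. The best results I know are due to Fiedler-Le Touzé.

* At least one $\alpha_i$ is odd. This is proved in [F1] for algebraic and for pseudoholomorphic curves.
* At least two $\alpha_i$ are odd if the curve has no *jump* [F2, Theorem 1]. A jump occurs when a line through an exterior oval and an inner oval of one nest separates two inner ovals inside another nest. The proof uses the tools of [F1] and passes through pseudoholomorphic curves.

The existence of a curve of type (even, even, odd) with a jump was left open in [F2]. The main theorems of the recent enumeration of maximal T-curves of degree nine [GJKW] do not address it.

A nonsingular *real pseudoholomorphic curve* is a smooth closed surface in $\mathbb{CP}^2$ with two properties. It is invariant under complex conjugation. It is $J$-holomorphic for an almost complex structure $J$ that is tamed by the Fubini–Study form and makes conjugation antiholomorphic. Its degree is its homological degree. In degree nine it has genus 28, and it is an M-curve if its real part has 29 components.

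**Theorem 1.** *Let $\alpha_1,\alpha_2$ be even and $\alpha_3$ odd. The scheme $(\alpha_1,\alpha_2,\alpha_3)$ is realized by a nonsingular real pseudoholomorphic M-curve of degree nine in each of the following cases.*

1. *$\beta\equiv2\pmod 4$ and $\beta\ge6$.*
2. *$\alpha_2=2$, and either $\alpha_3=1,\ \alpha_1\le20$, or $\alpha_3\in\{3,7\},\ \alpha_1\le14$, or $\alpha_3=5,\ \alpha_1\le12$.*
3. *The scheme is one of* $(10,12,1)$, $(6,16,1)$, $(14,8,1)$, $(6,12,5)$, $(10,6,7)$, $(8,8,7)$, $(4,12,7)$, $(6,8,9)$, $(6,6,11)$, $(6,2,15)$.

*These are 66 distinct real schemes. Every even value $2\le\beta\le20$ occurs.*

So, for pseudoholomorphic curves, the bound "at least one odd nest" is sharp, and the no-jump hypothesis of [F2] cannot be removed. No argument valid for pseudoholomorphic curves can prove Korchagin's conjecture.

I do not claim that the curves constructed here are algebraic. The theorem gives the following alternative. Either Korchagin's conjecture is false, or there is a real scheme that is realizable by a nonsingular pseudoholomorphic curve but by no algebraic curve of the same degree. The existence of such a scheme is stated as an open problem in [O3, §2].

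**Method and credit.** We perturb the union of a line and a quadruple conic, which reduces the problem to braids on four strings. Constructing real pseudoholomorphic curves from quasipositive braids is Orevkov's method [O1, O2]. He also perturbs multiple curves in [O3]. The words in Lemma 4 come from the theory of maximal trigonal curves; compare [DS].

The new point is identity (6) below. It shows that the braid factor created by a jump cancels the factor created when the line splits an odd chain of ovals into an inner part and an outer part.

Besides standard facts about braid groups, we use one known result: *a smooth closed symplectic surface in $\mathbb{CP}^2$ that is invariant under conjugation is a real pseudoholomorphic curve* (see [O3], after Definition 1.3).

## 2. From braids on four strings to curves of degree nine

### Real paths

A *real path* is a smooth family $F_\xi(v)$, $\xi\in\mathbb R\setminus\{\pm1\}$, of monic real quartic polynomials with the following properties.

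* **(a)** The roots are simple, except at finitely many *folds* $\xi_0$. Near a fold,
$$F_\xi=\big((v-c)^2\pm(\xi-\xi_0)\big)G(v),$$
where $c\in\mathbb R$ and $G$ is a fixed real quadratic with simple roots and $G(c)\neq0$.
* **(b)** Near each of the two *poles* $e=\pm1$,
$$F_\xi=\Big(v-\frac{e}{\xi^2-1}\Big)G(v),$$
where $G$ is a fixed cubic with three distinct real roots. As $\xi$ increases through $e$, one root goes to $-\infty$ and returns from $+\infty$.
* **(c)** For large $|\xi|$ the roots are $\pm i\xi^4$ and $\pm2i\xi^4$.

The *real locus* of $F$ is $\Gamma=\{(\xi,v)\in\mathbb R^2: F_\xi(v)=0\}$. It has two ends with $v\to-\infty$ and two ends with $v\to+\infty$.

### The braid of a real path

Consider the space of unordered configurations of four distinct points in $\mathbb C$. Let $\mathsf R$ be the set of configurations on the real axis, and let $\mathsf I$ be the set of configurations $\{\pm i\lambda,\pm i\mu\}$ with $0<\lambda<\mu$. Both sets are contractible. Join $\mathsf R$ to $\mathsf I$ by the counterclockwise quarter-turn $\rho$ of $\{\pm1,\pm2\}$. Every path with ends in $\mathsf R\cup\mathsf I$ then defines an element of the braid group $B_4$.

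Words are read from left to right. The generator $\sigma_k$ is the counterclockwise half-turn of the $k$-th and $(k+1)$-th real points. The counterclockwise half-turn of the whole configuration is $\Delta$.

Given $F$, let $\xi$ run along the real axis, passing above each fold and pole on a small half-circle. On these half-circles use the formulas in (a) and (b). The roots trace a path from $\mathsf I$ to $\mathsf I$, which defines a braid $b(F)$.

### The gluing

In the affine plane with coordinates $(\xi,\eta)$, let $Q$ be the conic $\eta=\xi^2$ and $L$ the line $\eta=1$. They meet at $\xi=\pm1$. The *chord* is the segment $|\xi|\le1$ of $\mathbb RL$.

**Proposition 2.** *Suppose that $b(F)\Delta^4$ is a product of conjugates of $\sigma_1$. Then there is a nonsingular real pseudoholomorphic curve of degree nine whose real part is obtained, up to isotopy, as follows. Truncate the ends of $\Gamma$ and place it along $\mathbb RQ$ by $(\xi,v)\mapsto(\xi,\xi^2-\varepsilon v)$, with $\varepsilon>0$ small. Join the two ends $v\to-\infty$ along the chord. Join the two ends $v\to+\infty$ along the rest of the projective line $\mathbb RL$.*

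*Proof.* **Step 1: extend $F$ to complex $\xi$.** Use the formulas (a) and (b) near the folds and poles. Use (c) for $|\xi|\ge R$, with $R$ large. Use $F_{\operatorname{Re}\xi}$ elsewhere near the real axis. Patch these with a conjugation-invariant partition of unity.

All these formulas agree on the real axis. Hence, on the union of a thin strip about that axis with $\{|\xi|\ge R\}$, multiple roots occur only at the folds.

The rest of the upper half-plane is a disc $D$. Along its positively oriented boundary the roots trace $b(F)\Delta^4$, because on the large half-circle they rotate through $4\pi$.

Suppose this braid is a product of $k$ conjugates of $\sigma_1$. Choose $k$ small disjoint discs in $D$, with centres $\xi_j$, and put
$$F_\xi=(v^2-(\xi-\xi_j))(v^2-1)$$
on them. The boundary of each small disc gives a conjugate of $\sigma_1$. By the factorization, the map to the configuration space extends over the rest of $D$, and we may take the extension smooth. Extend to the lower half-plane by $F_{\bar\xi}(\bar v)=\overline{F_\xi(v)}$.

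The set $S=\{F_\xi(v)=0\}$ is now a smooth conjugation-invariant surface over $\mathbb C\setminus\{\pm1\}$. Over neighbourhoods of the folds and of the points $\xi_j,\bar\xi_j$, it is a complex curve. Elsewhere it is locally a union of four disjoint smooth graphs.

**Step 2: transplant $S$ to $\mathbb{CP}^2$.** Put $u=\xi^2-\eta$. Then $(\xi,u)$ are holomorphic coordinates on $\mathbb C^2$, in which $Q=\{u=0\}$ and $L=\{u=\xi^2-1\}$. Fix a small $\delta>0$, and then take $\varepsilon>0$ sufficiently small. We glue four kinds of pieces.

1. Over $\{|\xi|\le2R,\ |\xi-1|\ge\delta,\ |\xi+1|\ge\delta\}$, take the image of $S$ under $u=\varepsilon v$.

2. Near the part $|\xi|\ge R$ of $Q$, including its point at infinity, take the four conics $u=\varepsilon c\eta^2$, with $c=\pm i,\pm2i$. They are disjoint there, since in $\mathbb{CP}^2$ they meet only at $\xi=\eta=0$. Over $R\le|\xi|\le2R$, these pieces are graphs $u=\varepsilon(c\xi^4+O(\varepsilon))$.

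3. In each bidisc $|\xi-e|\le2\delta$, $|u|\le\delta$, take the three discs $u=\varepsilon c$, where $c$ runs over the roots of the cubic $G$ in (b). Take also the smooth complex curve
$$(\eta-1)u=\varepsilon e .$$
This curve misses the three discs, since $(\xi^2-1-\varepsilon c)c=e$ has no solution in the bidisc. Over $\delta\le|\xi-e|\le2\delta$, it is a graph $u=\varepsilon\big(e/(\xi^2-1)+O(\varepsilon)\big)$. Over $\delta/2\le|u|\le\delta$, it is the graph $\eta=1+\varepsilon e/u$.

4. Take the part $|u|\ge\delta/2$ of $L$, including its point at infinity.

The error terms are $O(\varepsilon)$ in the $C^1$ norm. On each overlap, interpolate between corresponding graphs using a real conjugation-invariant cut-off function.

On the overlaps along $Q$, different sheets are at distance of order $\varepsilon$, while the interpolation moves them by $O(\varepsilon^2)$. So they remain disjoint. Piece 4 stays at a fixed distance from $Q$. We obtain a smooth closed embedded surface $C$, invariant under conjugation.

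The surface $C$ is covered by complex pieces and by finitely many graphs that tend to $Q$ or $L$ in the $C^1$ topology as $\varepsilon\to0$. Hence $C$ is symplectic for small $\varepsilon$, and is therefore a real pseudoholomorphic curve.

A fixed generic line meets $C$ positively in $4\cdot2+1=9$ points, so the degree is nine. The surface is connected, since two components would have positive degrees and would intersect.

Finally, piece 2 has no real points. The real part of $(\eta-1)u=\varepsilon e$ in piece 3 consists of two arcs. The arc with $u<0$ joins the end $v\to-\infty$ to the part $u<0$ of $\mathbb RL$, which is the chord. The arc with $u>0$ joins the end $v\to+\infty$ to the rest of $\mathbb RL$. ∎

## 3. Moves and blocks

Write
$$x=\sigma_1,\quad y=\sigma_2,\quad z=\sigma_3,\quad t=xz^{-1},\quad \tau=y^{-1}xz^{-1}y,\quad \theta=xyx=yxy .$$

Conjugation by $\theta$ interchanges $x$ and $y$, so $\theta^2$ commutes with both. We have $\Delta=(xzy)^2$. Conjugation by $\Delta$ interchanges $x$ and $z$ and fixes $y$.

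We build real paths from the following moves. Real roots are numbered in increasing order.

* **$k\to l$** (from $\mathsf R$ to $\mathsf R$). Roots $k,k+1$ collide and become a conjugate pair. The pair moves horizontally and returns to the real axis as roots $l,l+1$.
* **Oval** (from $\mathsf I$ to $\mathsf I$). The two middle roots collide, become real, collide again, and become imaginary.
* **Twist** (from $\mathsf I$ to $\mathsf I$). The two lower roots make a half-turn about each other, and the two upper roots make the conjugate motion. No real root appears.
* **Open** (from $\mathsf I$ to $\mathsf R$). The two middle roots become real and move apart. The other two then become real between them.
* **Close** (from $\mathsf R$ to $\mathsf I$). The two middle roots become imaginary and move apart. The other two then become imaginary between them.
* **Pole** (from $\mathsf R$ to $\mathsf R$). The smallest root goes to $-\infty$ and returns from $+\infty$.

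Any sequence of moves from $\mathsf I$ to $\mathsf I$ with exactly two poles can be parametrized as a real path.

**Lemma 3.** *The moves have the following braids.*

| Move | Braid | Move | Braid |
|---|---|---|---|
| $k\to k$ | $\sigma_k^{-1}$ | Oval | $y^{-1}$ |
| $1\to2$ | $x^{-1}y^{-1}x=\theta^{-1}x^2$ | Twist | $t^{\pm1}$ |
| $2\to1$ | $y^{-1}x^{-1}y=x^2\theta^{-1}$ | Open | $xz$ |
| $1\to3$ | $x^{-1}\tau$ | Close | $xz\Delta^{-1}$ |
| Pole | $xyz$ | | |

*Proof.* When $\xi$ passes above a fold, the two colliding roots make a clockwise quarter-turn about each other. This gives the braids of $k\to k$ and Oval.

The move $k\to l$ is homotopic to $\sigma_k^{-1}$ followed by a transport of the pair to its new position. In the transport, the left member passes below the intervening roots and the right member passes above them. This gives the other three moves $k\to l$.

In a twist the two pairs turn in opposite senses, which gives $t^{\pm1}$.

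Near a pole the large root is approximately $1/(2(\xi-e))$. It passes from left to right below the other three roots, which gives $xyz$.

Let $\pi$ be the path Open. In the loop $\rho\pi$, points 2 and 3 make a quarter-turn and undo it. Point 1 passes below point 2, and point 4 passes above point 3. Thus $\rho\pi=xz$.

The path Close is $i\pi$, obtained by multiplying all roots in $\pi$ by $i$. Let $\rho'$ be the counterclockwise quarter-turn from $\mathsf I$ to $\mathsf R$. Then $\pi\rho\simeq\rho'\cdot(i\pi)$ and $\rho\rho'=\Delta$. Hence
$$(i\pi)\rho^{-1}=\Delta^{-1}\rho\pi=xz\Delta^{-1}.\qquad∎$$

A *block* is a sequence of moves from $\mathsf I$ to $\mathsf I$. Put
$$r=x^2,\qquad \ell=y^{-2}.$$
Twists do not affect the real locus. We add them at the ends of blocks, using $t\cdot xz=r$ and $xz\Delta^{-1}\cdot t^{-1}=r\Delta^{-1}$.

**The block $E(n)$.** This consists of $2n$ Oval moves. Its real locus is $2n$ empty ovals, and its braid is
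$$\ell^n.\tag{1}$$

**The block $N(n)$.** This consists of Open, then $2n$ moves $2\to2$, then Close. Its real locus is an oval containing $2n+1$ empty ovals. With the twist $t$ before it and $t^{-1}$ after it, its braid is
$$r\ell^nr\,\Delta^{-1}.\tag{2}$$

**The block $K(n,n',n'')$.** This is the sequence
$$\text{Open},\ (2\to2)^{2n},\ 2\to1,\ (1\to1)^{2n'},\ 1\to2,\ (2\to2)^{2n''},\ \text{Close}.$$
Its real locus is an oval containing $2n+2n''+2$ empty ovals, together with $2n'+1$ empty ovals outside it.

The middle part has braid
$$x^2\theta^{-1}\,x^{-2n'}\,\theta^{-1}x^2=r\ell^{n'}r\,\theta^{-2}.$$
With the same two twists as for $N(n)$, the whole block has braid
$$r\ell^nr\ell^{n'}r\ell^{n''}r\,\theta^{-2}\Delta^{-1}.\tag{3}$$

**The block $U(a,f)$, for $a,f\ge1$.** This is the sequence
$$\text{Open},\ \text{Pole},\ (1\to1)^{a-1},\ 1\to3,\ (3\to3)^{f-1},\ \text{Pole},\ \text{Close}.$$
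Its real locus consists of two arcs and $a+f$ empty ovals.

* The arc through the first fold has both ends at $v=-\infty$. It cuts off a region containing exactly the first $a$ ovals.
* The arc through the last fold has both ends at $v=+\infty$.

In Proposition 2, the first arc and the chord form an oval containing $a$ empty ovals. The second arc and the rest of $\mathbb RL$ form the pseudo-line. The last $f$ ovals are exterior.

The braid of this sequence is $xz\cdot xyz\cdot x^{-a}\tau z^{1-f}\cdot xyz\cdot xz\Delta^{-1}$. Adding the twist $t^{-2}$ at both ends turns it into
$$z^2(zyz)\,x^{-a}\,\tau\,z^{1-f}\,\theta\,r\,\Delta^{-1}.\tag{4}$$

Finally, a block without poles may be *reflected* by $v\mapsto-v$. This preserves the nesting of its ovals and conjugates its braid by $\Delta$.

## 4. The quasipositive factorization

Call a sequence of nonnegative integers *good* if it can be obtained from the one-term sequence $(1)$ by the operations
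$$(m_0,\dots,m_p)\mapsto(m_0+1,m_1,\dots,m_p,0),$$
$$(m_0,\dots,m_p)\mapsto(0,m_0,\dots,m_{p-1},m_p+1).$$
The sum of a good sequence equals its length. For $\mathbf m=(m_0,\dots,m_p)$, put
$$W(\mathbf m)=\ell^{m_0}r\ell^{m_1}r\cdots r\ell^{m_p}.$$

**Lemma 4.** *If $\mathbf m$ is good, then $\theta W(\mathbf m)$ and $W(\mathbf m)\theta$ are conjugate to $x$.*

*Proof.* These two braids are conjugate to each other. For $\mathbf m=(1)$ we have $\theta\ell=yxy^{-1}$. The two operations replace $W$ by $\ell Wr$ and by $rW\ell$, and
$$\theta\,\ell Wr=x^{-2}(\theta W)x^2,\qquad \theta\,rW\ell=y^2(\theta W)y^{-2}.\qquad∎$$

Now let $\mathbf m=(m_0,\dots,m_p)$ and $\mathbf k=(k_0,\dots,k_q)$ be good, with $p\in\{5,7\}$ and $p+q=8$. Join them cyclically, adding the end terms:
$$(n_0,\dots,n_7)=(m_0+k_q,\ m_1,\dots,m_{p-1},\ m_p+k_0,\ k_1,\dots,k_{q-1}).$$
Then $n_0+\dots+n_7=10$. Choose $h\in\{3,5\}$ with $h<p$, and choose $a,f\ge1$ with $a+f=2n_0+1$.

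**Proposition 5.** *Assume one of the following:*

* **(A)** $f=1$;
* **(B)** $h=5$, $p=7$, *and* $m_4=m_5=m_6=m_7=0$.

*Then there is a nonsingular real pseudoholomorphic M-curve of degree nine with scheme*
$$(a,\ 2n_2+2n_4+2,\ 2n_6+1)\quad\text{if }h=3,$$
$$(a,\ 2n_4+2n_6+2,\ 2n_2+1)\quad\text{if }h=5.$$

*Proof.* **The path.** Concatenate the blocks
$$U(a,f),\ E(n_1),\ K(n_2,n_3,n_4),\ E(n_5),\ N(n_6),\ E(n_7)\qquad\text{if }h=3,$$
$$U(a,f),\ E(n_1),\ N(n_2),\ E(n_3),\ K(n_4,n_5,n_6),\ E(n_7)\qquad\text{if }h=5.$$

Insert two further blocks made of twists. Put $t^{1-f}$ immediately before $K$. Split $E(n_p)$ into $E(m_p)$ followed by $E(k_0)$, and put $t^{1-a}$ between them.

Then reflect every block that is preceded by an odd number of the three blocks $U,N,K$. Let $F$ be the resulting real path.

**The braid.** By the choice of reflections, $b(F)$ is the product of the expressions (1)–(4) and the two inserted twists, with the three factors $\Delta^{-1}$ removed from their places and written at the right end. Thus $b(F)\Delta^4$ ends with a single factor $\Delta$.

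Since $h<p$, the factor $\theta^{-2}$ from $K$ lies to the left of $t^{1-a}$. Only letters $\ell$ and $r$ separate them, so we can move $\theta^{-2}$ next to $t^{1-a}$.

We can also move $t^{1-f}$ next to $\theta^{-2}$. In case (A) it is trivial. In case (B) only $r^4$ lies between them, and $r$ commutes with $t$.

Next conjugate the braid so as to carry its initial factor $z^2(zyz)x^{-a}$ to the right end, and use
$$\Delta\,z^2(zyz)x^{-a}=r\,\theta\,z^{-a}\Delta .$$
This shows that $b(F)\Delta^4$ is conjugate to
$$\tau z^{1-f}\;\theta\ell^{-m_0}W(\mathbf m)\;t^{1-f}\theta^{-2}t^{1-a}\;W(\mathbf k)\ell^{-k_q}\theta\;z^{-a}\Delta .$$
Put $g_1=\theta W(\mathbf m)$ and $g_2=W(\mathbf k)\theta$. The last word equals
$$\big(\tau z^{1-f}x^{2m_0}\big)\;g_1\;\big(t^{1-f}\theta^{-2}t^{1-a}\big)\;g_2\;\big(x^{2k_q}z^{-a}\Delta\big).\tag{5}$$

Call the three bracketed factors $A_1,A_2,A_3$. The generator $x$ commutes with $z$ and with $\theta^2$, so
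$$A_1A_2A_3=\tau\,x^{2n_0+2-a-f}\,\theta^{-2}z^{-1}\Delta=\tau\,x\,\theta^{-2}z^{-1}\Delta .$$
Since $\Delta=xzyxzy=z\,\theta\,zy$, we have
$$x\,\theta^{-2}z^{-1}\Delta=x\,\theta^{-1}zy=y^{-1}x^{-1}zy=\tau^{-1}.\tag{6}$$
Therefore $A_1A_2A_3=1$, and (5) equals
$$(A_1g_1A_1^{-1})\,(A_3^{-1}g_2A_3).$$
By Lemma 4, this is a product of two conjugates of $\sigma_1$. So Proposition 2 applies.

**The real scheme.** By the description of the blocks, the curve has a pseudo-line and three nonempty ovals lying outside one another. They come from $U$, $K$ and $N$, and contain the stated numbers of empty ovals.

The total number of empty ovals is $2(n_0+\dots+n_7)+5=25$. The real part therefore has 29 components. ∎

## 5. Proof of Theorem 1

We write sequences as strings of digits. To check that a string is good, undo the two operations: delete a final 0 and lower the first digit, or delete an initial 0 and lower the last digit. For example,
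$$30023000\to2002300\to100230\to00023\to0022\to021\to20\to1 .$$

**Case 2.** Apply Proposition 5(B) with $\mathbf k=02$. The scheme is $(a,2,2m_2+1)$, and $a$ may be any integer with $1\le a\le2m_0+4$.

| $\mathbf m$ | 80000000 | 52100000 | 40220000 | 50300000 |
|---|---|---|---|---|
| $\alpha_3$ | 1 | 3 | 5 | 7 |
| largest $a$ | 20 | 14 | 12 | 14 |

The even values of $a$ give the 30 schemes of case 2. The first column alone gives every even $\beta$ from 2 to 20. For instance, $a=2$ gives
$$\langle\mathcal J\sqcup1\langle2\rangle\sqcup1\langle2\rangle\sqcup1\langle1\rangle\sqcup20\rangle .$$

**Cases 1 and 3.** First apply Proposition 5(A) with $h=5$ and $p=7$. The scheme is
$$(2m_0+2k_1,\ 2m_4+2m_6+2,\ 2m_2+1).$$
The table lists only the entries we need. A star marks $\beta=2$.

| $\mathbf m$ | $\mathbf k=20$ | $\mathbf k=02$ |
|---|---|---|
| 34001000 | (6,4,1) | (10,4,1) |
| 30023000 | (6,8,1) | (10,8,1) |
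| 30005000 | (6,12,1) | (10,12,1)\* |
| 01000061 | | (4,14,1) |
| 10000070 | | (6,16,1)\* |
| 20121200 | (4,4,3) | (8,4,3) |
| 30122000 | (6,6,3) | (10,6,3) |
| 20103200 | | (8,8,3) |
| 00100052 | | (4,12,3) |
| 32201000 | (6,4,5) | (10,4,5) |
| 10221020 | | (6,8,5) |
| 10203020 | | (6,12,5)\* |
| 21301100 | (4,4,7) | (8,4,7) |
| 30302000 | (6,6,7) | (10,6,7)\* |
| 20400200 | (4,2,9) | (8,2,9) |
| 11400110 | | (6,4,9) |
| 10500020 | (2,6,11) | (6,6,11)\* |
| 01500011 | | (4,4,11) |
| 00600002 | | (4,2,13) |

Seven more schemes come from Proposition 5(A) with $h=3$.

| $\mathbf m$ | $\mathbf k$ | Scheme |
|---|---|---|
| 10000250 | 20 | (2,2,11) |
| 10000070 | 20 | (2,2,15) |
| 10000070 | 02 | (6,2,15)\* |
| 10003040 | 02 | (6,8,9)\* |
| 303000 | 0004 | (14,8,1)\* |
| 303000 | 0301 | (8,8,7)\* |
| 100050 | 0301 | (4,12,7)\* |

The ten starred entries are the schemes of case 3.

Up to interchanging $\alpha_1$ and $\alpha_2$, there are 2, 6, 12 and 20 schemes of type (even, even, odd) with $\beta=18,14,10$ and $6$, respectively. So case 1 consists of 40 schemes. Fourteen of them have an even entry equal to 2 and $\alpha_3\le7$, and these are covered by case 2. The other 26 are the unstarred entries of the two tables.

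The total is $40+(30-14)+10=66$. ∎

**Remark (not used in the proof).** The empty ovals of our curves lie close to a conic, so their position relative to ordinary lines can be read off directly. In the terminology of [F2], the nest from $K$ has a jump and the nest from $U$ is non-separating.

For $h=5$, which accounts for 59 of the 66 schemes, the jump is non-crossing. This agrees with the second alternative of [F2, Theorem 2].

For $h=3$ the jump is crossing, a combination that [F2, Lemma 18] excludes. Step (8) in the proof of that lemma asserts that a certain pencil is totally real. It appears not to cover the case where the oval called $H_2$ there lies inside the nest $O_1$, which is what happens here.
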